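\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fA}{\mathfrak{A}}

\title[Phase diagrams of the random field Ising model]{Arbitrary phase diagrams for the Gaussian random field Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study ferromagnetic Ising models at temperature $T$ in an i.i.d.\ centred Gaussian field of strength $\eps$. The usual picture is that one decreasing curve in the $(T,\eps)$ plane separates order from disorder. We show that for periodic couplings on $\Z^d$, $d\geq 3$, the phase diagram can have any shape: given two disjoint compact sets of parameters with $\eps>0$, there are periodic nearest neighbour ferromagnetic couplings with long range order on the first set and exponential decay of the boundary influence on the second. In particular, raising the temperature or the disorder can create order, any number of times. We also show that sharpness can be proved without monotonicity: on regular trees, the model has no intermediate phase at any temperature.
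\end{abstract}

\maketitle

\section{Introduction}

The random field Ising model (RFIM) has been the standard example of a phase transition under quenched disorder since the work of Imry and Ma \cite{IM75}. On $\Z^2$, any amount of disorder destroys long range order \cite{AW90}, and the boundary influence decays exponentially \cite{DX21,AHP20}. On $\Z^d$ with $d\geq3$, order survives when temperature and disorder are both small \cite{I85,BK88,DZ24}, while strong disorder forces exponential decay \cite{B85,FI84,CJN18}. The correlation inequality of Ding, Song and Sun \cite{DSS23} (see \cite{ABBD26,H26} for extensions) gives exponential decay above the critical temperature of the pure model. Ding, Liu and Xia \cite{DLX24} proved that at every lower temperature, weak enough disorder preserves order.

These results are expected to be parts of a simple phase diagram, and two questions stand in the way. The first is \emph{monotonicity}: if there is no order at some temperature and disorder strength, is the same true at larger values? The second is \emph{sharpness}: away from the phase boundary, does the absence of order imply exponential decay? For the pure model, both are answered by arguments which apply to all periodic ferromagnetic couplings, namely the GKS inequalities and the differential inequalities of \cite{ABF87}. In this paper, we show that in this generality, monotonicity fails for the Gaussian RFIM as badly as it can. We also answer the second question on regular trees. We begin with the setup.

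Let $G=(V,E)$ be a locally finite graph with coupling constants $J:E\to[0,\infty)$, and let $(\omega_v)_{v\in V}$ be independent standard Gaussian variables, with law $\P$ and expectation $\E$. For finite $\Lambda\subset V$ and $\sigma\in\{\pm1\}^V$, set
\begin{equation}
H(\sigma)=-\sum_{uv\in E:\ \{u,v\}\cap\Lambda\neq\emptyset}J_{uv}\sigma_u\sigma_v-\eps\sum_{v\in\Lambda}\omega_v\sigma_v .
\end{equation}
Let $\mu_\Lambda^{\pm}$ be the probability measure proportional to $e^{-H/T}$ on configurations which equal $\pm1$ outside $\Lambda$, with expectation $\langle\cdot\rangle^\pm_\Lambda$. When $T=0$, it is the point mass at the almost surely unique minimiser of $H$. The averaged boundary influence is
\[
m_\Lambda(v):=\tfrac12\,\E\big[\langle\sigma_v\rangle_\Lambda^+-\langle\sigma_v\rangle_\Lambda^-\big]=\E\langle\sigma_v\rangle^+_\Lambda ,
\]
which decreases in $\Lambda$ by the FKG inequality. We write $m_N(v)$ when $\Lambda$ is the ball of radius $N$ around $v$. We say that there is \emph{long range order} if $\inf_N m_N(v)>0$ for some $v$, and \emph{exponential decay} if $\sup_v m_N(v)\leq Ce^{-cN}$ for some $C,c>0$. Couplings on the nearest neighbour edges of $\Z^d$ are \emph{periodic} if they are invariant under translation by $P\Z^d$ for some $P\geq1$.

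Our main result is the following.

\begin{theorem}\label{T:main}
Let $d\geq3$ and $\eta>0$, and let $\cO$ and $\cD$ be disjoint compact subsets of $[0,\infty)\times(0,\infty)$. Then there exist periodic nearest neighbour couplings $J\geq0$ on $\Z^d$ and constants $C,c>0$ such that for all $N$,
\begin{align}
m_N(0)&\geq 1-\eta && \text{if } (T,\eps)\in\cO, \label{eq:order}\\
\sup_{v\in\Z^d}m_N(v)&\leq Ce^{-cN} && \text{if } (T,\eps)\in\cD. \label{eq:decay}
\end{align}
\end{theorem}
\noindent
For instance, the ordered phase can contain any number of islands, each surrounded by the disordered phase.

\begin{remark}
The axis $\eps=0$ has to be excluded, since the pure model is monotone in $T$. In our examples, the edges with $J>0$ form a connected periodic subgraph of $\Z^d$. All vertices carry fields with the same Gaussian law, and only the couplings are designed.
\end{remark}

Taking $\cO$ and $\cD$ to be finite, and noting that doubling $J$ is equivalent to halving $(T,\eps)$, we obtain at once the following.

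\begin{corollary}\label{C:reentrance}
Let $d\geq3$ and $k\geq1$. Each of the following holds for some periodic nearest neighbour couplings $J\geq 0$ on $\Z^d$.
\begin{enumerate}
\item For prescribed $T\geq0$ and $0<\eps_1<\dots<\eps_{2k}$, there is exponential decay at $\eps_i$ for odd $i$, and long range order at $\eps_i$ for even $i$.
\item For prescribed $\eps>0$ and $0=T_1<\dots<T_{2k}$, there is exponential decay at $T_i$ for odd $i$, and long range order at $T_i$ for even $i$. In particular, a model with a unique ground state can order when it is heated.
\item For prescribed $T\geq 0$ and $\eps>0$, there is long range order for the couplings $J$, and exponential decay for the couplings $2J$.
\end{enumerate}
\end{corollary}

The closest earlier result that we know is due to Brightwell, H\"aggstr\"om and Winkler \cite{BHW99}, who built graphs on which the hard-core and Widom--Rowlinson models have several transitions in the activity. Like theirs, our construction decorates a simpler graph, a device which for Ising models goes back at least to \cite{F59}. In the physics literature, reentrance in disordered Ising models is usually attributed to frustrated couplings (see e.g.\ \cite{TK11}), which are absent here. Our starting point is instead that the response of a spin in a bimodal field is not monotone in the temperature, as is familiar from mean field theory \cite{A78}. The new observation is that a suitable chain of such spins has an effective coupling proportional to a \emph{likelihood function} for the parameter $(T,\eps)$, which can be made to peak wherever we wish.

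\begin{remark}
It is shown in \cite{DSS23} that the boundary influence is largest at zero field, but need not decrease when a given deterministic field is scaled up. One could hope that averaging over a Gaussian field restores monotonicity. By Theorem \ref{T:main}, the averaged influence can rise from almost $0$ to almost $1$, even in the infinite volume limit.
\end{remark}

The standard proofs of sharpness integrate a differential inequality along a monotone parameter. Theorem \ref{T:main} suggests looking for arguments which do not need one. Our second result gives such an argument on trees, where analyticity takes the place of monotonicity.

\begin{theorem}\label{T:tree}
Let $G$ be the $(k+1)$-regular tree with $k\geq2$, and let $J\equiv1$. For every $T\geq0$, there is a set $\mathcal C_T\subset(0,\infty)$, with finitely many points in $[\delta,\infty)$ for each $\delta>0$, such that for every $\eps\in(0,\infty)\setminus\mathcal C_T$, there is either long range order or exponential decay.
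\end{theorem}
\noindent
The RFIM on trees has been studied through the recursion for effective fields, which we also use; see \cite{Br84,BRZ98} for bounds on the phase diagram with bimodal fields.

Lastly, we stress what is not proved here. For constant couplings on $\Z^d$, $d\geq3$, we settle neither monotonicity nor sharpness. Our examples rely on vertices which play different roles, and monotonicity may well hold on every vertex-transitive graph. What Theorem \ref{T:main} shows is that it cannot follow from any inequality valid for all ferromagnetic couplings.

\section{Proof of Theorem \ref{T:main}}

\begin{proof}[Proof of Theorem \ref{T:main}]
We may assume that $\cO$ and $\cD$ are non-empty, and we replace them by disjoint compact neighbourhoods. Since $m_N(v)$ is continuous as $T\downarrow0$, it then suffices to prove \eqref{eq:order} and \eqref{eq:decay} for $T>0$, which we assume from now on. Fix $T_+,\eps_-,\eps_+\in(0,\infty)$ such that $T\leq T_+$ and $\eps_-\leq\eps\leq\eps_+$ on $\cO\cup\cD$.

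We first explain the idea. We fill $\Z^d$ with cubes of side $L$, inside which the couplings are so strong that each cube acts as one spin, in a field of order $L^{d/2}$. Neighbouring cubes are joined by order $L^{d-1}$ small gadgets, called wires. If a wire has mean effective coupling $\kappa(T,\eps)$, then the cubes form an RFIM in which the ratio of coupling to field is of order $L^{d/2-1}\kappa(T,\eps)$. So we need wires for which $\kappa$ is much larger on $\cO$ than on $\cD$.

A \emph{wire} is a comb-shaped graph with two terminals $u$ and $v$. Its \emph{spine} is a path $u,v_1,\dots,v_n,v$, whose $n+1$ edges have a common coupling $j\in(0,1]$. Each $v_i$ is joined by an edge of coupling $a_i>0$ to one end of a \emph{tooth}, which is a path on $\ell$ vertices whose edges have coupling $b$. The $n(\ell+1)$ non-terminal vertices carry the field $\eps\omega$. Summing the Gibbs weight over their spins gives a function of $(\sigma_u,\sigma_v)$, which can be written uniquely as
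\begin{equation}\label{eq:wire}
\exp\Big\{\frac1T\big(c+K\sigma_u\sigma_v+F\sigma_u+F'\sigma_v\big)\Big\}.
\end{equation}
The random coefficients satisfy
\begin{equation}\label{eq:KF}
K\geq0,\qquad K+|F|\leq1,\qquad K+|F'|\leq 1,\qquad \E F=\E F'=0 .
\end{equation}
Indeed, $K\geq0$ by \eqref{eq:det} below, flipping a terminal changes the energy by at most $2j$, and $F,F'$ are odd functions of $\omega$.

\begin{lemma}\label{L:wire}
For every $R>1$, there exist positive integers $r,n,\ell$ with the following property. For every $\delta>0$, there are $\kappa_0\in(0,\delta)$ and $r$ wires, each with $n$ teeth of length $\ell$, whose effective couplings $K^{(1)},\dots,K^{(r)}$ satisfy
\begin{equation}\label{eq:kappa}
\kappa:=\frac1r\sum_{t=1}^r\E K^{(t)}\geq R\kappa_0\quad\text{on }\cO,\qquad\qquad \kappa\leq\frac{\kappa_0}R\quad\text{on }\cD .
\end{equation}
\end{lemma}

We first deduce the theorem from this lemma. Three parameters will be chosen, in this order: $R$ large, $\delta$ small, and a coupling $J_*$ large.

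\medskip\noindent\textbf{The couplings.}
Let $L$ be the smallest positive multiple of $r(\ell+1)$ with $L^{d/2-1}\kappa_0\geq\ell+1$, which exists because $d\geq3$. Set
\[
P:=L+n,\qquad M:=\frac{L^{d-1}}{\ell+1},\qquad \Theta:=L^{d/2}.
\]
As $\delta\to0$, we have $L\to\infty$ and $M\kappa_0/\Theta\to1$. So we may take $L$ as large as we wish, with $L\geq 2dn$, and
\begin{equation}\label{eq:tune}
M\kappa\geq R\Theta\quad\text{on }\cO,\qquad\qquad M\kappa\leq 2\Theta/R\quad\text{on }\cD.
\end{equation}
For $z\in\Z^d$, let $Q_z:=Pz+\{0,\dots,L-1\}^d$, and give the coupling $J_*$ to each edge inside $Q_z$. Between $Q_z$ and $Q_{z+e_i}$ lies a slab of thickness $n$ with $nL^{d-1}$ vertices. We tile it by $M$ two-dimensional rectangles of size $n\times(\ell+1)$, with the side of length $n$ parallel to $e_i$. In each rectangle we place a wire, whose spine runs along such a side and whose terminals are the adjacent vertices of $Q_z$ and $Q_{z+e_i}$. Each of the $r$ wires of Lemma \ref{L:wire} is used $M/r$ times, in a pattern which does not depend on $z$. All other edges have coupling $0$. Vertices outside the cubes and slabs are then isolated, and we ignore them.

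Call the cube $Q_z$ \emph{tame} if $\eps_+\sum_{x\in Q_z}|\omega_x|\leq J_*/4$, and assume that $J_*\geq8dM$. We then have:
\begin{itemize}
\item[($\ast$)] Replacing a non-constant configuration on a tame cube by either of the constant configurations lowers $H$ by at least $J_*$, whatever the other spins are.
\end{itemize}
This is because the edges inside the cube gain at least $2J_*$, the fields lose at most $J_*/2$, and the $2dM$ edges leading to wires lose at most $4dM\leq J_*/2$. We will use that, for fixed $L$,
\begin{equation}\label{eq:tau}
\tau:=\P(Q_0\text{ is not tame})+2^{L^d}e^{-J_*/T_+}\longrightarrow0\qquad\text{as }J_*\to\infty .
\end{equation}
In particular, we assume $\tau\leq 1$. Let $\Lambda(k)$ be the union of the cubes $Q_z$ with $|z|_\infty\leq k$ and of all slabs adjacent to them. Since $m_\Lambda$ is monotone in $\Lambda$, it suffices to work with these domains and their translates.

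\medskip\noindent\textbf{Exponential decay on $\cD$.}
After summing out the wires by \eqref{eq:wire}, the block spins $(\sigma|_{Q_z})_{z\in\Z^d}$ form a nearest neighbour Markov random field. Let $p_z$ be the largest total variation distance between two conditional laws of $\sigma|_{Q_z}$ given the other block spins. It depends only on $\omega$ in $Q_z$ and in the $2d$ adjacent slabs.

Let $w$ range over the $2dM$ wires attached to $Q_z$, with $K_w$ the effective coupling and $F_w$ the coefficient of the terminal in $Q_z$. Call $z$ \emph{good} if $Q_z$ is tame and
\[
\sum_wK_w\leq\frac{\Theta}{\sqrt R},\qquad \Big|\sum_wF_w\Big|\leq\frac{\Theta}{\sqrt R},\qquad \eps\,\Big|\sum_{x\in Q_z}\omega_x\Big|\geq\frac{3\Theta}{\sqrt R}.
\]
Suppose that $z$ is good, and consider the constant configuration on $Q_z$ with the sign of $\sum_{x\in Q_z}\omega_x$. Whatever the other block spins are, its weight is at least $e^{2\Theta/(T_+\sqrt R)}$ times that of the opposite constant configuration. By ($\ast$), the non-constant configurations together have at most $\tau$ times its weight. Hence $p_z\leq\tau+e^{-2\Theta/(T_+\sqrt R)}$.

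By \eqref{eq:KF} and \eqref{eq:tune}, the non-negative variable $\sum_wK_w$ has mean at most $4d\Theta/R$, and the centred variable $\sum_wF_w$ has variance at most $2dM\leq2d\Theta^2/L$. Also, $\Theta^{-1}\sum_{x\in Q_z}\omega_x$ is standard Gaussian. The inequalities of Markov and Chebyshev therefore give
\[
\E p_z\leq 2\tau+e^{-2\Theta/(T_+\sqrt R)}+\frac{4d}{\sqrt R}+\frac{2dR}{L}+\frac{3}{\eps_-\sqrt R}\leq\frac1{(4d)^2},
\]
where the last bound holds if $R$, then $L$, and then $J_*$ are large enough.

We now apply the disagreement percolation bound of van den Berg and Maes \cite{BM94}. It states that for two boundary conditions, the total variation distance between the marginals on a set of sites is at most the probability that this set is joined to the boundary by an open path, when the sites are open independently with probabilities $p_z$. A self-avoiding path of $k$ sites contains $\lfloor k/2\rfloor$ sites of the same parity, and the corresponding $p_z$ are independent. So the averaged probability that an open path of $k$ sites starts from a given site is at most
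\[
(2d)^k(4d)^{-2\lfloor k/2\rfloor}\leq4d\,2^{-k}.
\]
If $v$ lies in $Q_0$ or in an adjacent slab, then the conditional law of $\sigma_v$ given the block spins depends on at most two of them, with $|z|_\infty\leq1$. Hence $m_{\Lambda(k+1)}(v)\leq8d\,2^{-k}$, which implies \eqref{eq:decay} by periodicity.

\medskip\noindent\textbf{Long range order on $\cO$.}
We use the Peierls argument of Ding and Zhuang \cite{DZ24}, in which spins and fields are flipped together. Let $\fA$ be the family of finite sets $A\subset\Z^d$ containing $0$ such that $A$ and its complement are connected, and let $\partial A$ be the edge boundary. At most $C_d^m$ sets in $\fA$ have $|\partial A|=m$. We also need the following estimate of Fisher, Fr\"ohlich and Spencer \cite{FFS84} (see also \cite{C83} and \cite[Section 3.2]{DZ24}). For $d\geq3$, there is $C_*=C_*(d,\eta)$ such that, if $(Y_A)_{A\in\fA\cup\{\emptyset\}}$ are random variables with $Y_\emptyset=0$ and
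\begin{equation}\label{eq:subg}
\P(|Y_A-Y_{A'}|\geq t)\leq2e^{-t^2/|A\triangle A'|}\qquad\text{for all }A\neq A',\ t>0,
\end{equation}
then\footnote{This form also follows from the case of the Gaussian sums $\sum_{z\in A}\omega_z$, whose maximum over $|\partial A|\leq m$ has expectation $O(m)$. Since $|A|\leq m^{3/2}$, the majorising measure theorem and the generic chaining tail bound \cite[Theorems 8.6.1 and 8.5.5]{V18} give $\P(\max_{|\partial A|\leq m}|Y_A|>Csm)\leq2e^{-s^2\sqrt m}$ for $s\geq1$, and one sums over $m$.}
\begin{equation}\label{eq:FFS}
\P\big(|Y_A|\leq C_*|\partial A|\text{ for all }A\in\fA\big)\geq1-\eta/4 .
\end{equation}

Fix $k$, and write $\mu:=\mu^+_{\Lambda(k)}$. Let $Z(\omega)$ be its partition function, and $Z(\omega;\mathcal E)$ the same sum restricted to an event $\mathcal E$. For $A\subset\Z^d$, let $\hat A$ be the union of the cubes $Q_z$ with $z\in A$ and of the slabs between two such cubes. Let $\omega^A$ be $\omega$ with the signs reversed on $\hat A$, and set
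\[
\Delta_A:=T\log Z(\omega^A)-T\log Z(\omega).
\]
The set $U:=\hat A\triangle\hat A'$ has at most $(L^d+2dnL^{d-1})|A\triangle A'|\leq 2\Theta^2|A\triangle A'|$ vertices. Given $\omega$ outside $U$, the difference $\Delta_A-\Delta_{A'}$ is an odd function of $\omega|_U$ whose partial derivatives are bounded by $2\eps$. By Gaussian concentration, $Y_A:=\Delta_A/(4\eps_+\Theta)$ satisfies \eqref{eq:subg}. So with probability at least $1-\eta/4$,
\begin{equation}\label{eq:Delta}
\Delta_A\leq4\eps_+C_*\Theta|\partial A|\qquad\text{for all }A\in\fA .
\end{equation}

Put $s_z:=\sigma_{Pz}$. Let $\mathcal E_A$ be the event that $s_z=-1$ and $s_{z'}=+1$ for every edge $zz'\in\partial A$ with $z\in A$. If $\sigma_0=-1$, then $\mathcal E_A$ occurs for some $A\in\fA$ with $A\subset[-k,k]^d$, namely the minus cluster of $0$ in $s$ with its holes filled. Fix such an $A$. At most $2|\partial A|$ cubes correspond to endpoints of edges in $\partial A$. Let $B_A$ be the number of these which are not tame, and let $\mathcal E'_A\subset\mathcal E_A$ be the event that in addition, $\sigma$ is constant on each of those which are tame. Applying ($\ast$) to one cube at a time, with the constant $s_z$, we get
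\begin{equation}\label{eq:rigid}
Z(\omega;\mathcal E_A)\leq(1+\tau)^{2|\partial A|}Z(\omega;\mathcal E'_A)\leq4^{|\partial A|}Z(\omega;\mathcal E'_A).
\end{equation}

Now sum out the $M|\partial A|$ wires in the slabs which cross $\partial A$. For such a wire $w$, let $F_w$ be the coefficient of its terminal in $\hat A$. We reverse both $\sigma$ and $\omega$ on $\hat A$. This leaves the coefficients in \eqref{eq:wire} unchanged for these wires, as well as all remaining terms of the Hamiltonian. On $\mathcal E_A'$, if $w$ joins two tame cubes, then its terminals change from $(-,+)$ to $(+,+)$, and its weight is multiplied by $e^{2(K_w+F_w)/T}$. For any other $w$, the factor is at least $e^{-2/T}\geq e^{(2(K_w+F_w)-4)/T}$ by \eqref{eq:KF}, and there are at most $2dMB_A$ such wires. Since the reversal is injective,
\begin{equation}\label{eq:flip}
Z(\omega;\mathcal E'_A)\leq e^{-\Gamma_A/T}Z(\omega^A),\qquad\text{where}\quad\Gamma_A:=2\sum_w(K_w+F_w)-8dMB_A .
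\end{equation}

The variables $K_w+F_w$ are independent and lie in $[-1,1]$. By \eqref{eq:KF} and \eqref{eq:tune}, their sum has mean $M\kappa|\partial A|\geq R\Theta|\partial A|$. Hoeffding's inequality gives
\[
\P\Big(\sum_w(K_w+F_w)\leq(R-1)\Theta|\partial A|\Big)\leq e^{-\Theta^2|\partial A|/(2M)}\leq e^{-L|\partial A|/2}.
\]
Different cubes are tame independently, so by \eqref{eq:tau}, for $J_*$ large,
\[
\P\big(8dMB_A\geq\Theta|\partial A|\big)\leq\big(4\tau^{\Theta/(8dM)}\big)^{|\partial A|}\leq e^{-L|\partial A|/2}.
\]
Outside these two events, $\Gamma_A\geq(2R-3)\Theta|\partial A|$. We require that $2R-3\geq4\eps_+C_*+1$. If \eqref{eq:Delta} also holds, then \eqref{eq:rigid} and \eqref{eq:flip} yield
\[
\mu(\mathcal E_A)\leq4^{|\partial A|}e^{(\Delta_A-\Gamma_A)/T}\leq\big(4e^{-\Theta/T_+}\big)^{|\partial A|}.
\]
Summing over $A$, we find that for $L$ large, uniformly in $k$,
\[
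\E\,\mu(\sigma_0=-1)\leq\frac\eta4+\sum_{m\geq1}C_d^m\Big(2e^{-Lm/2}+\big(4e^{-\Theta/T_+}\big)^m\Big)\leq\frac\eta2 .
\]
This proves \eqref{eq:order}. The conditions imposed in the two parts are lower bounds on $R$, on $L$ given $R$, and on $J_*$ given $L$, so they can be met simultaneously. The theorem is thus reduced to Lemma \ref{L:wire}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:wire}]
We write $p=(T,\eps)$. Let $\varphi_T(x):=T\log(2\cosh(x/T))$, with $\varphi_0(x):=|x|$. Let $\xi$ be a random variable with density $\frac12\cosh^{-2}x$, so that $T\xi$ has density $\frac12\varphi_T''$ when $T>0$. Let $\gamma_\eps$ be the centred Gaussian density with variance $\eps^2$, and let
\begin{equation}\label{eq:rho}
\rho_p(a):=\E\,\gamma_\eps(a-T\xi).
\end{equation}
This is an even, positive probability density, and it is jointly continuous in $(p,a)$, including at $T=0$. We will show that, suitably normalised, the mean effective coupling of a wire approximates $\prod_{i=1}^n\rho_p(a_i)$, and then choose the $a_i$.

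\medskip\noindent\textbf{The spine.}
Summing out the $i$-th tooth produces an effective field $y_i$ at $v_i$. It is a function of $p$ and of $\omega$ on that tooth, continuous in $p$ up to $T=0$. So $K=K_n(h_1,\dots,h_n)$ with $h_i=\eps\omega_{v_i}+y_i$, where $K_n$ is the effective coupling of a bare spine with fields $h_1,\dots,h_n$.

Let $Z_{ss'}$ be the partition function of the bare spine with terminal spins $s,s'$. The matrix $(Z_{ss'})$ is a product of $n+1$ copies of $(e^{jss'/T})$ and of $n$ diagonal matrices of determinant $1$. Taking determinants gives
\begin{equation}\label{eq:det}
e^{4K_n/T}-1=\frac{Z_{++}Z_{--}-Z_{+-}Z_{-+}}{Z_{+-}Z_{-+}}=\frac{(2\sinh(2j/T))^{n+1}}{Z_{+-}Z_{-+}}>0 .
\end{equation}
Next, the terminal $u$ acts only by shifting $h_1$ by $\pm j$. So $T\log(Z_{s+}/Z_{s-})=g(h_1+js)$ for some bounded function $g$, and $4K_n=g(h_1+j)-g(h_1-j)$. An infinite field at $v_1$ turns $v_1$ into a terminal, and hence $g(+\infty)-g(-\infty)=4K_{n-1}(h_2,\dots,h_n)$, where $K_0:=j$. Therefore
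\begin{equation}\label{eq:int}
\int_\R K_n(h_1,\dots,h_n)\,dh_1=2jK_{n-1}(h_2,\dots,h_n),
\end{equation}
and the same holds at the other end of the spine. It follows that $K_n/(2^nj^{n+1})$ is a probability density on $\R^n$. Let $(X_1,\dots,X_n)$ have this density and be independent of $\omega$. Integrating over the fields on the spine, we obtain the exact formula
\begin{equation}\label{eq:EK}
\frac{\E K}{2^nj^{n+1}}=\E\prod_{i=1}^n\gamma_\eps(X_i-y_i).
\end{equation}

We claim that as $j\to0$ and $T\to T_0\in[0,\infty)$, the vector $(X_i)$ converges in law to $(T_0\xi_i)$, where the $\xi_i$ are independent copies of $\xi$. If $T_0>0$, then by \eqref{eq:det}, the density converges pointwise to $\prod_i(2T_0)^{-1}\cosh^{-2}(h_i/T_0)$, and Scheff\'e's lemma applies. If $T_0=0$, note that by \eqref{eq:int}, each $X_i$ has density
\[
\frac{K_1(h)}{2j^2}=\frac{\varphi_T(h+2j)-2\varphi_T(h)+\varphi_T(h-2j)}{8j^2}.
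\]
This is the density of the sum of $T\xi$ and two independent uniform variables on $[-j,j]$, so $X_i\to0$ in probability. This proves the claim. Applying it along convergent sequences of parameters, we deduce from \eqref{eq:EK} that, for fixed teeth,
\begin{equation}\label{eq:limj}
\lim_{j\to0}\frac{\E K}{2^nj^{n+1}}=\prod_{i=1}^n\E\,\rho_p(y_i)\qquad\text{uniformly on }\cO\cup\cD .
\end{equation}

\medskip\noindent\textbf{The teeth.}
Let $S$ be the sum of $\omega$ over the $i$-th tooth. As $b\to\infty$, only the two constant configurations on the tooth contribute. So for each $\omega$, uniformly on $\cO\cup\cD$,
\[
y_i\longrightarrow\tfrac12\big(\varphi_T(\eps S+a_i)-\varphi_T(\eps S-a_i)\big).
\]
As $\ell\to\infty$, we have $|S|\to\infty$ in probability. Since $0\leq\varphi_T(x)-|x|\leq T_+e^{-2|x|/T_+}$, the absolute value of the r.h.s.\ then tends to $a_i$ in probability, again uniformly. The functions $\rho_p$ are even, uniformly bounded and uniformly Lipschitz, and therefore
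\begin{equation}\label{eq:limb}
\lim_{\ell\to\infty}\ \limsup_{b\to\infty}\ \sup_{p\in\cO\cup\cD}\big|\E\,\rho_p(y_i)-\rho_p(a_i)\big|=0 .
\end{equation}

\medskip\noindent\textbf{The choice of the $a_i$.}
Here we follow Wald's proof \cite{W49} of the consistency of maximum likelihood. The Fourier transform of $\rho_p$ is
\[
e^{-\eps^2s^2/2}\,\frac{\pi Ts/2}{\sinh(\pi Ts/2)},
\]
where the fraction is read as $1$ if $T=0$. Its decay as $s\to\infty$ determines first $\eps$ and then $T$, so distinct parameters give distinct densities. Fix $p\in\cO$, and let $a_1,a_2,\dots$ be the absolute values of independent samples from $\rho_p$. Since $|\log\rho_q(a)|\leq C(1+a^2)$ for $q\in\cO\cup\cD$, the uniform law of large numbers shows that almost surely, uniformly in $q\in\cD$,
\[
\frac1n\sum_{i=1}^n\log\frac{\rho_q(a_i)}{\rho_p(a_i)}\longrightarrow\int_\R\rho_p\log\frac{\rho_q}{\rho_p}.
\]
The limit is continuous in $q$, and it is strictly negative on $\cD$ by Jensen's inequality. So there is a finite list of positive numbers $(a_i)$ whose \emph{likelihood} $\Pi(q):=\prod_i\rho_q(a_i)$ satisfies $\Pi(p)>\max_{\cD}\Pi$.

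This inequality persists in a neighbourhood of $p$. By compactness, there are $\alpha>0$ and $r$ lists, with likelihoods $\Pi_1,\dots,\Pi_r$, such that
\[
\max_{1\leq t\leq r}c_t\Pi_t\geq1+\alpha\quad\text{on }\cO,\qquad\text{where}\quad c_t:=1/\max_{\cD}\Pi_t .
\]
Repeating the $t$-th list $m$ times raises $c_t\Pi_t$ to the power $m$. We may therefore assume that all lists have the same length $n$, and that $1+\alpha\geq4rR^2$. Then $\bar\Pi:=\frac1r\sum_tc_t\Pi_t$ is at least $4R^2$ on $\cO$ and at most $1$ on $\cD$.

For the $t$-th wire, we take $(a_i)$ to be the $t$-th list, and the spine coupling to be $c_t^{1/(n+1)}j$. By \eqref{eq:limj} and \eqref{eq:limb}, we can fix $\ell$ and then $b$ such that for all sufficiently small $j$,
\[
\Big|\frac{\kappa}{2^nj^{n+1}}-\bar\Pi\Big|\leq1\qquad\text{on }\cO\cup\cD .
\]
Thus \eqref{eq:kappa} holds with $\kappa_0:=2^{n+1}Rj^{n+1}$. Finally, we take $j$ so small that $\kappa_0<\delta$ and all spine couplings are at most $1$.
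\end{proof}

\section{Proof of Theorem \ref{T:tree}}

\begin{proof}[Proof of Theorem \ref{T:tree}]
Fix $T\geq0$ and a root $o$. We will show that an intermediate phase would force an eigenvalue to equal $1$ along an analytic branch of fixed points. Such a branch can be continued to large $\eps$, where the eigenvalue is small.

\medskip\noindent\textbf{The recursion.}
Let $f(x):=\frac12(\varphi_T(x+1)-\varphi_T(x-1))$. The effective field $Y_N^\pm\in[-1,1]$ induced on a vertex by a branch of depth $N$ with $\pm$ boundary condition satisfies
\[
Y_0^\pm=\pm1,\qquad Y_{N+1}^\pm=f\Big(\eps\omega+\sum_{i=1}^kY^\pm_{N,i}\Big),
\]
where the $Y^\pm_{N,i}$ are independent copies of $Y_N^\pm$. We have $Y_N^-\leq Y_N^+$, and $Y_N^-$ has the law of $-Y_N^+$. The magnetisation at $o$ is $\varphi_T'(\eps\omega_o+\sum_{i=1}^{k+1}Y^\pm_{N,i})$. The function $s\mapsto\E\varphi_T'(\eps\omega_o+s)$ has derivative $2\rho_p(s)$, with $\rho_p$ as in \eqref{eq:rho}, which is bounded above and below on $[-k-1,k+1]$. Hence, up to constants independent of $N$,
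\begin{equation}\label{eq:mG}
m_N(o)\asymp\E[Y_N^+-Y_N^-]=\|G_N^+-G_N^-\|_1,\qquad G_N^\pm(y):=\P(Y_N^\pm>y),
\end{equation}
where the norm is that of $L^1:=L^1(-1,1)$.

Let $\cG\subset L^1$ be the compact set of tail functions of probability measures on $[-1,1]$. For $G\in L^1$ and smooth $u$, put
\[
I_G(u):=\tfrac12\big(u(1)+u(-1)\big)+\int_{-1}^1u'(y)\big(G(y)-\tfrac12\big)\,dy .
\]
If $G\in\cG$, this is the mean of $u$ under the corresponding measure. For $y\in(-1,1)$, let $x(y)$ be the unique solution of $f(x)=y$, and let $\Psi$ be the standard Gaussian distribution function. The recursion then reads $G^\pm_{N+1}=\Phi_\eps(G_N^\pm)$, where
\[
\Phi_\eps(G)(y):=I_G^{\otimes k}\Big[(y_1,\dots,y_k)\mapsto\Psi\Big(\frac{y_1+\dots+y_k-x(y)}\eps\Big)\Big].
\]
This is a polynomial map on $L^1$. For complex $\eps$ close to a positive number, $\Psi(s/\eps)$ and its first $k$ derivatives in $s$ are bounded uniformly in $s\in\R$. So $\Phi$ is jointly analytic in $(\eps,G)$. Call $G$ \emph{symmetric} if $G-\frac12$ is odd. In this case $I_G$ is invariant under reflection, and so $\Phi_\eps(G)$ is symmetric too.

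For $G,\tilde G\in\cG$, replacing one factor at a time gives $\Phi_\eps(G)-\Phi_\eps(\tilde G)=\cL_{\eps,G,\tilde G}(G-\tilde G)$. Here $\cL_{\eps,G,\tilde G}$ is the integral operator on $L^1$ with kernel
\[
(y,y')\longmapsto\sum_{i=0}^{k-1}\E\,\gamma_\eps\big(y'+S_i-x(y)\big),
\]
and $S_i$ is a sum of independent variables, $i$ of them with tail $G$ and $k-1-i$ with tail $\tilde G$. This operator is norm continuous in $(\eps,G,\tilde G)$, and its norm is at most $k/\eps$. It is compact, because the kernel is a continuous $L^1$-valued function of $y'\in[-1,1]$. The operator $\cL_{\eps,G}:=\cL_{\eps,G,G}$ is the derivative of $\Phi_\eps$ at $G$.

The kernel is strictly positive, so Jentzsch's theorem \cite[Theorem V.6.6]{S74} applies. The spectral radius $\lambda(\eps,G)>0$ of $\cL_{\eps,G}$ is an algebraically simple eigenvalue with a positive eigenfunction, and all other eigenvalues have smaller modulus. The corresponding positive eigenfunction $\psi$ of the adjoint is continuous and strictly positive on $[-1,1]$, as its eigenvalue equation shows. Define
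\[
\Sigma:=\big\{(\eps,G)\in(0,\infty)\times\cG:\ G\text{ is symmetric},\ \Phi_\eps(G)=G,\ \lambda(\eps,G)=1\big\},
\]
and let $\mathcal C_T$ be the projection of $\Sigma$ to the first coordinate. Note that $\Sigma$ is closed in $(0,\infty)\times\cG$, and that $\mathcal C_T\subset(0,k]$ by the norm bound.

\medskip\noindent\textbf{The dichotomy outside $\mathcal C_T$.}
Suppose that there is no long range order. Since $G_N^+$ decreases and $G_N^-$ increases, \eqref{eq:mG} shows that they have a common limit $G$, which is a symmetric fixed point. Let $g_N:=G_N^+-G_N^-\geq0$ and $u_N:=\int\psi g_N$, with $\psi$ taken at $(\eps,G)$. Then $u_N\asymp\|g_N\|_1$, and $u_N>0$ because the kernels are positive. As $\cL_{\eps,G_N^+,G_N^-}\to\cL_{\eps,G}$ in norm,
\[
u_{N+1}=\big(\lambda(\eps,G)+o(1)\big)u_N .
\]
Since $u_N\to0$, we must have $\lambda(\eps,G)\leq1$. If $\eps\notin\mathcal C_T$, then $\lambda(\eps,G)<1$, and $m_N(o)$ decays exponentially by \eqref{eq:mG}.

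\medskip\noindent\textbf{The set $\Sigma$ is discrete.}
Let $(\eps_0,G_0)\in\Sigma$. The operator $\cL_{\eps_0,G_0}$ commutes with the reflection $y\mapsto-y$, and its leading eigenfunction, being positive, is not odd. So its restriction to odd functions has spectral radius strictly less than $1$. By the analytic implicit function theorem, the symmetric fixed points near $(\eps_0,G_0)$ form a single analytic curve $\eps\mapsto G_\eps$ in $L^1$.

This curve stays in $\cG$. Indeed, for $\eps$ near $\eps_0$ and in a suitable equivalent norm, $\Phi_\eps$ is a contraction of a small ball of symmetric functions around $G_0$. Hence $G_\eps=\lim_m\Phi_\eps^m(G_0)$, while $\cG$ is closed and preserved by $\Phi_\eps$. The simple eigenvalue $\lambda(\eps,G_\eps)$ is then analytic in $\eps$ near $\eps_0$.

Let $\Sigma'$ be the set of non-isolated points of $\Sigma$. If $(\eps_0,G_0)\in\Sigma'$, then the zeros of $\lambda(\eps,G_\eps)-1$ accumulate at $\eps_0$. So this function vanishes identically near $\eps_0$, and $(\eps,G_\eps)\in\Sigma'$ for all such $\eps$. Thus the projection of $\Sigma'$ to $(0,\infty)$ is open. It is also closed, since $\Sigma'$ is closed and $\cG$ is compact. As it is contained in $(0,k]$, it must be empty. Therefore $\Sigma$ is closed and discrete, and it has finitely many points in each compact set $[\delta,k]\times\cG$.
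\end{proof}

\end{document}
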